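\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Tight Gradient Descent Rates for Every Convergent Pattern of Long Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the worst-case rate of gradient descent with periodic stepsizes in smooth convex optimization. Grimmer proved the bound $LD^2/(\avg(h)T)+O(1/T^2)$ for patterns $h$ with a strong descent property called straightforwardness. We remove that hypothesis and gain a factor of four: whenever a pattern converges at all, its worst-case objective gap is asymptotic to $LD^2/(4\,\avg(h)T)$. Every convergent pattern has a finite semidefinite certificate, and every other pattern fails on a single function on Hilbert space. We also obtain the exact linear rate on ill-conditioned strongly convex problems. The supremum of the average stepsize over nonnegative convergent patterns of length $t$ is found exactly for $t\le3$ and up to a constant factor for all $t$.
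\end{abstract}

\section{Introduction}
This work settles how fast gradient descent converges on smooth convex problems when its stepsizes cycle through a fixed pattern. Such patterns may contain steps far too long to ensure descent, and existing guarantees for them rest on a certificate or a recursion tailored to the pattern. We show that no such structure is needed. If a pattern converges at all, then its asymptotic worst case depends only on its average stepsize and is attained in dimension one.

Let $f$ be convex and $L$-smooth with a minimizer $x_\star$. Given $h=(h_0,\dots,h_{t-1})\in\mathbb R^t$, extended by $h_{k+t}=h_k$, we consider
\begin{equation}\label{eq:gd}
x_{k+1}=x_k-\frac{h_k}{L}\nabla f(x_k).
\end{equation}
Write $\avg(h)=\frac1t\sum_{i<t}h_i$ and $D=\sup\{\|x-x_\star\| : f(x)\le f(x_0)\}$. For a constant stepsize $h\in(0,1]$, the tight bound on the objective gap is $LD^2/(4hT+2)$~\cite{DT}. The same is true for $h\in(1,2)$ once $T$ is large~\cite{Kim}. Grimmer~\cite[Theorem 2.1]{G} went past stepsize two by proving
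\begin{equation}\label{eq:old}
f(x_T)-f(x_\star)\le\frac{LD^2}{\avg(h)\,T}+O(1/T^2)
\end{equation}
when $t$ divides $T$ and $h$ is \emph{straightforward}. This hypothesis asks that, for small objective gaps, each cycle descend as much as it would on a linear function.

We assume only that some guarantee exists, however weak. Let $R_T(h)$ be the supremum of $(f(x_T)-f(x_\star))/(L\|x_0-x_\star\|^2)$ over all instances in all finite dimensions. Call $h$ \emph{convergent} if $\inf_TR_T(h)=0$. Our main result (Theorems~\ref{thm:rate} and~\ref{thm:equiv}) is that every convergent pattern $h\ge0$ satisfies
\begin{equation}\label{eq:new}
f(x_T)-f(x_\star)\le\frac{LD^2}{4\,\avg(h)\,T}+O(1/T^2)
\end{equation}
at every large $T$, including iterates in the middle of a cycle. Convergent patterns with negative entries satisfy the same bound with remainder $O(T^{-5/4})$. The constant four is optimal for each individual pattern. If $h$ is not convergent, then \eqref{eq:gd} fails to minimize some fixed function on Hilbert space.

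Straightforward patterns are convergent, so the rate of every pattern tabulated in~\cite{G} improves fourfold. Convergent patterns can also have larger averages. Table~\ref{tab} shows both gains.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
Length $t$ & Pattern of \cite{G}, by \eqref{eq:old} & Same pattern, by \eqref{eq:new} & Pattern of Theorem~\ref{thm:longest}\\\hline
2 & 2.25 & 9.00 & 9.65\\
3 & 2.63 & 10.53 & 10.70\\
7 & 3.19 & 12.80 & 13.51\\
15 & 3.85 & 15.44 & 16.65\\
31 & 4.60 & 18.41 & 20.30\\
63 & 5.22 & 20.90 & 24.62\\
127 & 5.83 & 23.33 & 29.80\\\hline
\end{tabular}
\caption{The coefficient $c$ in the guarantee $LD^2/(cT)+O(1/T^2)$, rounded down. The first row and the last column are suprema over one-parameter families of patterns.}\label{tab}
\end{table}

Work since~\cite{G} has mostly pursued nonperiodic schedules, which can beat the order $1/T$. Grimmer, Shu and Wang~\cite{GSW1} chained together straightforward patterns whose averages grow polynomially in $t$. Altschuler and Parrilo~\cite{AP}, building on~\cite{A}, obtained the silver rate $O(T^{-p})$, where $p=\log_2(1+\sqrt2)$. Recursive composition gives this rate at every prescribed horizon with the best known constants~\cite{GSW2,ZJ,LCJW}. Ye and Liu~\cite{YL} showed that the exponent $p$ is optimal for predetermined nonnegative stepsizes. Jeong and Hong~\cite{JH} showed that the rate is optimal up to a constant factor, for stepsizes of either sign.

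For periodic patterns the order is necessarily $1/T$, so what remains is the constant and the range of patterns. The closest earlier result is due to Zhang and Jiang~\cite{ZJ}, who used composition to build nearly periodic sequences with arbitrarily good constants. To our knowledge, the sharp constant in \eqref{eq:new} was previously available for long steps only through such recursive constructions. Our theorem covers every pattern that converges.

It also reduces the design of periodic methods to maximizing $\avg(h)$ over convergent patterns. Let $\mathcal A_t$ be the supremum over nonnegative patterns of length $t$, and define
\begin{equation}\label{eq:W}
W_1=1,\qquad W_t=\tfrac12\Big(a+b+\sqrt{(a+b)^2+4ab}\Big)\quad\text{with } a=W_{\lfloor t/2\rfloor},\ b=W_{\lceil t/2\rceil}.
\end{equation}
Theorem~\ref{thm:longest} shows that $\mathcal A_t\ge2W_t/t$, with equality for $t\le3$, and deduces $\mathcal A_t=\Theta(t^{p-1})$ from~\cite{JH}. We were unable to prove the following statement for $t\ge4$. It is a periodic analogue of the minimax conjecture in~\cite{GSW2}.
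\begin{conjecture}\label{conj}
For every $t$, $\mathcal A_t=2W_t/t$.
\end{conjecture}

For $\mu$-strongly convex problems with $\mu/L$ small, \cite[Theorem 2.2]{G} contracts the objective gap by $1-\frac{\mu}{2L}\sum_ih_i$ per cycle. Theorem~\ref{thm:sc} gives every convergent pattern the exact asymptotic factor $\prod_i(1-\mu h_i/L)^2$. This is again a gain of four, now in the exponent.

\medskip\noindent{\bf Outline.} After a sketch of the argument, Section~\ref{sec:diss} defines dissipative patterns and derives their rates. Section~\ref{sec:cert} proves that the dissipative patterns are exactly the convergent ones and establishes Table~\ref{tab}. Section~\ref{sec:future} lists what remains open.

\subsection{Sketch of Proof Technique: Making the Objective Gap Convex in Time}
Along gradient flow, $\|\nabla f\|$ is nonincreasing, so the objective gap $\delta(\tau)$ is a convex function of time. Its integral is at most $\frac12\|x_0-x_\star\|^2$. Hence $2\tau\delta(\tau)\le\int_0^{2\tau}\delta\le\frac12\|x_0-x_\star\|^2$, which is the source of the constant four. For gradient descent this convexity can fail even with constant stepsizes below two~\cite{BSZ}.

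We restore it by adding to $\|\nabla f\|^2$ a correction that depends on finitely many iterates and makes the sum decrease from cycle to cycle. Finding the correction is a semidefinite program (SDP). If the SDP fails for every window length, a limiting argument produces a run whose objective values are periodic, so the pattern is not convergent.

Searching for Lyapunov functions by SDP over several iterates follows~\cite{TVL,VL}, and cycles were used as obstructions in~\cite{GDT}. Closest in spirit is the theorem of Kharitenko and Scherer~\cite{KS} that the Zames--Falb stability test becomes exact when the dimension is unrestricted. The added difficulty here is that linear functions dissipate nothing. We factor them out, and must then recover true gradients from their differences.

\section{Dissipative Stepsize Patterns}\label{sec:diss}
By rescaling, we take $L=1$ in all proofs. Objectives may be defined on any real Hilbert space. Write
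\[
g_k=\nabla f(x_k),\quad \delta_k=f(x_k)-f(x_\star),\quad r_k=\|x_k-x_\star\|,\quad \tau_k=\sum_{i=0}^{k-1}h_i,\quad H=\tau_t.
\]
Sums are signed, so $\sum_{k=j}^{i-1}=-\sum_{k=i}^{j-1}$ when $i<j$. The letter $C$ denotes positive constants that depend only on $h$ and may change from line to line.

For $\alpha,\beta>0$, let $\psi_{\alpha,\beta}$ be the function on $\mathbb R$ with $\psi_{\alpha,\beta}(0)=0$ and derivative $\max\{-\alpha,\min\{x,\beta\}\}$. It is convex and $1$-smooth. On the Huber function $\psi_{\eta,\eta}$ with $x_0=1$, we have $x_k=1-\tau_k\eta$ as long as the iterates stay in $[\eta,\infty)$. If $H\le0$, then $\tau_k$ is bounded above, so a small $\eta$ keeps $x_k\ge1/2$ forever and $h$ is not convergent. We therefore assume $H>0$. We also assume that every $h_k\ne0$, since deleting zero steps does not affect convergence and changes $\avg(h)T$ by a bounded amount.

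With $F_k=f(x_k)$, smoothness and convexity give
\begin{equation}\label{eq:Q}
Q_{ij}:=F_i-F_j-\ip{g_j}{x_i-x_j}-\tfrac12\|g_i-g_j\|^2\ge0 .
\end{equation}
In terms of $y_k=x_k-g_k$ and $\phi_k=F_k-\frac12\|g_k\|^2$, this reads $Q_{ij}=\phi_i-\phi_j-\ip{g_j}{y_i-y_j}$. We use the following form of the interpolation theorem of~\cite{THG}.

\begin{lemma}\label{lem:interp}
Suppose a family of triples $(x_k,g_k,F_k)$ satisfies \eqref{eq:Q}, the $g_k$ are bounded, and $\phi_k$ is smallest at $k=k_*$. Then some $1$-smooth convex $f$ with bounded gradient has $f(x_k)=F_k$ and $\nabla f(x_k)=g_k$ for all $k$, and is minimized at $y_{k_*}$.
\end{lemma}
\begin{proof}
Let $\varphi(y)=\max\{\phi_{k_*},\ \sup_j(\phi_j+\ip{g_j}{y-y_j})\}$. By \eqref{eq:Q}, $\varphi(y_k)=\phi_k$ and $g_k\in\partial\varphi(y_k)$. In particular $\varphi$ is finite, convex and Lipschitz. Its Moreau envelope $f(x)=\min_y\varphi(y)+\frac12\|x-y\|^2$ is convex, $1$-smooth and Lipschitz, and has the same minimizers. At $x=x_k$ the minimum is attained at $y_k$, which gives the required value and gradient.
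\end{proof}

As in performance estimation~\cite{DT,THG}, put $G_{jk}=\ip{g_j}{g_k}$. Along \eqref{eq:gd},
\begin{equation}\label{eq:QG}
Q_{ij}=F_i-F_j+\sum_{k=j}^{i-1}h_kG_{jk}-\tfrac12(G_{ii}-2G_{ij}+G_{jj}).
\end{equation}
Now let $F$ be any sequence and $G$ any symmetric array on an interval of integers. Define their \emph{shape} $z=(u,q,\Gamma)$ by
\[
u_k=G_{kk}-G_{k,k+1},\qquad q_k=F_{k+1}-F_k+h_kG_{kk},\qquad \Gamma_{kl}=G_{kl}-G_{k+1,l}-G_{k,l+1}+G_{k+1,l+1}.
\]
For a run of gradient descent, $\Gamma$ is the Gram matrix of the differences $g_k-g_{k+1}$. These equations can be solved recursively for $(F,G)$ given any $u$, $q$, symmetric $\Gamma$, and the values $F_j,G_{jj}$ at one index $j$. Thus a shape determines $(F,G)$ exactly up to the changes
\begin{equation}\label{eq:gauge}
G_{jk}\mapsto G_{jk}+a,\qquad F_k\mapsto F_k-a\tau_k+b\qquad(a,b\in\mathbb R).
\end{equation}
For $a>0$, this change amounts to adding a linear function of a new variable. It leaves \eqref{eq:QG} unchanged, so $Q_{ij}$ is a linear function of the shape on the interval between $i$ and $j$.

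For $\ell\ge2$, let $\mathcal K_\ell$ be the closed convex cone of shapes on $\{0,\dots,\ell t\}$ with $\Gamma\succeq0$ and all $Q_{ij}\ge0$. Since $Q_{k+1,k}=q_k-\frac12\Gamma_{kk}$ and $Q_{k,k+1}=h_ku_k-q_k-\frac12\Gamma_{kk}$, its members satisfy
\begin{equation}\label{eq:dom}
0\le\Gamma_{kk}\le h_ku_k,\qquad 0\le q_k\le h_ku_k .
\end{equation}
Define the linear functions
\[
E(z)=\sum_{k<\ell t}h_ku_k,\qquad \drop(z)=G_{00}-G_{tt}=\sum_{k<t}(2u_k-\Gamma_{kk}).
\]
By \eqref{eq:dom} and $\Gamma\succeq0$, every entry of $z\in\mathcal K_\ell$ is at most $CE(z)$ in absolute value. Let $\pi_0z$ and $\pi_1z$ be the restrictions of $z$ to its first and last $\ell-1$ cycles, both indexed from zero.

We call $h$ \emph{dissipative} if there are $\ell\ge2$, $c>0$ and a linear function $S$ such that
\begin{equation}\label{eq:cert}
\drop(z)+S(\pi_0z)-S(\pi_1z)\ge c\,E(z)\qquad\text{for all }z\in\mathcal K_\ell .
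\end{equation}
Theorem~\ref{thm:equiv} will show that this is the same as being convergent. We first derive its consequences.

\subsection{Tight Convergence Guarantees for Dissipative Patterns}
\begin{theorem}\label{thm:rate}
Let $h\in\mathbb R^t$ be dissipative. There is a constant $C$, depending only on $h$, such that the following hold for every $L$-smooth convex $f$ with a minimizer $x_\star$, every $x_0$ and every $T>C$.
\begin{enumerate}
\item[(i)] If $h\ge0$, then $f(x_T)-f(x_\star)\le\dfrac{LD^2}{4\,\avg(h)\,(T-C)}$.
\item[(ii)] For any signs, $f(x_T)-f(x_\star)\le\min\left\{\dfrac{LD^2(1+CT^{-1/4})}{4\,\avg(h)\,T},\ \dfrac{CL\|x_0-x_\star\|^2}{T}\right\}$.
\end{enumerate}
Conversely, for each $T>C$, a one-dimensional instance has $f(x_T)-f(x_\star)=LD^2/(4\tau_T+2)$, where $\tau_T=\avg(h)T+O(1)$.
\end{theorem}

The proof compares the objective gaps with a convex sequence $\Phi_s$.

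\begin{lemma}\label{lem:convex}
Let $h$ be dissipative. There is a constant $C_0$ such that every run admits a nonincreasing summable sequence $V_s\ge0$ with the following properties. With $\Phi_s=H\sum_{i\ge s}V_i$ and $st\le k\le(s+1)t$,
\begin{gather}
\|g_k\|^2\le C_0V_s,\qquad V_s\le C_0\|g_{st}\|^2,\qquad \|g_k-g_{st}\|^2\le C_0(V_s-V_{s+1}),\label{eq:V}\\
|\delta_k-\Phi_s|\le C_0V_s,\qquad \delta_k\le C_0\Phi_s,\qquad \Phi_s\le C_0\delta_{st}.\label{eq:Phi}
\end{gather}
\end{lemma}
\begin{proof}
Let $z_s\in\mathcal K_\ell$ be the shape of the run on $\{st,\dots,(s+\ell)t\}$. Put $E_s=E(z_s)$ and $V_s=\|g_{st}\|^2+S(\pi_0z_s)$. Since $\pi_1z_s=\pi_0z_{s+1}$, \eqref{eq:cert} and \eqref{eq:dom} give
\begin{equation}\label{eq:lyap}
V_{s+1}\le V_s-cE_s,\qquad \big|V_s-\|g_k\|^2\big|\le CE_s\quad(st\le k\le(s+1)t).
\end{equation}
Smoothness gives $\|g_k-g_{k+1}\|\le|h_k|\|g_k\|$. Hence $E_s\le C\|g_{st}\|^2$ and $|V_s|\le C\|g_{st}\|^2$.

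Suppose $V_s<0$ for some $s$. This value depends on finitely many iterates, so by Lemma~\ref{lem:interp} we may assume that $f$ has bounded gradient. Then $(V_i)$ is bounded. But for $i\ge s$, \eqref{eq:lyap} gives $CE_i\ge-V_i>0$ and so $V_{i+1}\le(1+c/C)V_i$. This contradiction shows $V_s\ge0$. Consequently $cE_s\le V_s-V_{s+1}\le V_s$, and \eqref{eq:V} follows from \eqref{eq:lyap} and \eqref{eq:dom}.

Next, $\delta_k-\delta_{k+1}=h_k\|g_k\|^2-q_k$. For $st\le k\le(s+1)t$ this yields
\begin{equation}\label{eq:step}
|\delta_{st}-\delta_{(s+1)t}-HV_s|\le C(V_s-V_{s+1}),\qquad|\delta_k-\delta_{st}|\le CV_s .
\end{equation}
Summing the first bound gives $H\sum_sV_s\le\delta_0+CV_0$. As $V_s$ is monotone and summable, $sV_s\to0$. Convexity, \eqref{eq:V} and Cauchy--Schwarz then give
\[
\delta_{st}\le\|g_{st}\|\,r_{st}\le C\sqrt{V_s}\,\big(r_0+C\sqrt{s\Phi_0}\big)\to0 .
\]
Summing \eqref{eq:step} from $s$ to infinity therefore proves the first bound in \eqref{eq:Phi}. The other two follow from $V_s\le\Phi_s/H$ and $V_s\le C\|g_{st}\|^2\le2C\delta_{st}$.
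\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $A_s=2H\sum_{i\ge s}\Phi_i$. The sequence $\Phi$ is nonnegative and convex. So for $s>\bar s$, we have $\sum_{i=\bar s}^{2s-\bar s}\Phi_i\ge2(s-\bar s)\Phi_s$, and hence $\Phi_s\le A_{\bar s}/(4H(s-\bar s))$. Let $j=\lceil C_0/H\rceil$ and $s=\lfloor T/t\rfloor\ge j$. By \eqref{eq:Phi} and monotonicity of $V$, $\delta_T\le\Phi_s+jHV_s\le\Phi_{s-j}$. Thus for any $\bar s\ge0$,
\begin{equation}\label{eq:master}
\delta_T\le\frac{A_{\bar s}}{4\,\avg(h)\,\big(T-(\bar s+j+1)t\big)}\qquad\text{whenever }T>(\bar s+j+1)t .
\end{equation}
It remains to bound $A_{\bar s}$.

\smallskip\noindent\emph{Nonnegative stepsizes.} Convexity gives $r_{k+1}^2\le r_k^2-2h_k\delta_k+h_k^2\|g_k\|^2$. By Lemma~\ref{lem:convex}, one cycle gives $r_{(s+1)t}^2\le r_{st}^2-2H\Phi_s+C_1HV_s$ for a constant $C_1$. Summing,
\begin{equation}\label{eq:area}
A_s\le r_{st}^2+C_1\Phi_s .
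\end{equation}
Set $\varepsilon=\min\{1/(4C_0),1/(2C_1)\}$ and $\bar s=\lceil C_0C_1/(2H\varepsilon)\rceil$. We claim $A_{\bar s}\le D^2$, which proves (i).

If $\Phi_{\bar s}\ge\varepsilon\delta_0$, then \eqref{eq:area} at $s=0$ gives
\[
A_{\bar s}=A_0-2H\sum_{i<\bar s}\Phi_i\le r_0^2+C_0C_1\delta_0-2H\bar s\varepsilon\delta_0\le r_0^2\le D^2 .
\]
Otherwise $\delta_{\bar st}\le\delta_0/4$, and so $\|g_{\bar st}\|\le\sqrt{\delta_0/2}$. By smoothness, $f\le f(x_0)$ on the ball of radius $\sqrt{\delta_0/2}$ around $x_{\bar st}$. Hence $D\ge r_{\bar st}+\sqrt{\delta_0/2}$, and
\[
D^2\ge r_{\bar st}^2+\delta_0/2\ge r_{\bar st}^2+C_1\Phi_{\bar s}\ge A_{\bar s}.
\]

\noindent\emph{Arbitrary signs.} Let $w_i=V_i-V_{i+1}$. By \eqref{eq:V}, $x_{(n+1)t}$ lies within $C\sqrt{w_n}$ of $x_{nt}-Hg_{nt}$. Moreover, with $C_2=(2+H)C_0$,
\[
\|x_{nt}-Hg_{nt}-x_\star\|^2\le r_{nt}^2-2H\delta_{nt}+H^2\|g_{nt}\|^2\le r_{nt}^2-2H\Phi_n+C_2(\Phi_n-\Phi_{n+1}).
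\]
By the triangle inequality, $\big(r_{nt}^2+C_2\Phi_n+2H\sum_{i=s}^{n-1}\Phi_i\big)^{1/2}$ grows by at most $C\sqrt{w_n}$ when $n$ increases by one. So for $n\ge s$,
\begin{equation}\label{eq:signed}
\Big(r_{nt}^2+2H\sum_{i=s}^{n-1}\Phi_i\Big)^{1/2}\le r_{st}+C\sqrt{\Phi_s}+C\sum_{i=s}^{n-1}\sqrt{w_i}.
\end{equation}
We have $\Phi_s=H\sum_{i\ge s}(i-s+1)w_i$. Hence $B_n:=2H\sum_{i<n}\Phi_i$ is at least $H^2\sum_{i<n}(i+1)(i+2)w_i$. For $m\ge1$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\sum_{i<m}\sqrt{w_i}\le\sqrt{\frac{(1+\log m)\Phi_0}{H}},\qquad\sum_{m\le i<n}\sqrt{w_i}\le\frac{\sqrt{B_n}}{H\sqrt{m+1}}.
\end{equation}
Use these in \eqref{eq:signed} with $s=0$ and $m$ a large constant. The result is $\sqrt{B_n}\le r_0+C\sqrt{\Phi_0}+\frac12\sqrt{B_n}$. Since $\Phi_0\le C_0\delta_0\le C_0r_0^2/2$, letting $n\to\infty$ gives $A_0\le Cr_0^2$. Therefore $\Phi_s\le Cr_0^2/(s+1)$, which proves the second bound in (ii).

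Now \eqref{eq:signed} and \eqref{eq:cs} give $\sqrt{A_s}\le r_{st}+Cr_0/\sqrt s$ for $s\ge1$. If $\delta_{st}\le\delta_0$, then $r_{st}\le D$. Otherwise $\Phi_0\le C_0\delta_{st}\le Cr_0^2/s$, and \eqref{eq:signed} between cycles $0$ and $s$ gives $r_{st}\le r_0+Cr_0\sqrt{(1+\log s)/s}$. In both cases,
\[
A_s\le D^2\Big(1+C\sqrt{(1+\log s)/s}\Big).
\]
Taking $\bar s=\lceil T^{2/3}\rceil$ in \eqref{eq:master} proves the first bound in (ii).

\smallskip\noindent\emph{Tightness.} We use the example of~\cite{DT}: $f=\psi_{\eta,\eta}$ with $\eta=1/(2\tau_T+1)$ and $x_0=1$, so that $D=1$. For large $T$, every $0\le k\le T$ has $\tau_k\le2\tau_T$. Thus $x_k=1-\tau_k\eta\ge\eta$, and $\delta_T=\eta(1-\tau_T\eta)-\eta^2/2=1/(4\tau_T+2)$.
\end{proof}

The radius $D$ in (i) cannot in general be replaced by $\|x_0-x_\star\|$. Suppose $h\ge0$ and $h_0>2$, and take $f=\psi_{\eta,1}$, $x_0=1$ and $\eta=(h_0-1)/(2(\tau_T-h_0)+1)$. Then
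\begin{equation}\label{eq:over}
\delta_T=\frac{(h_0-1)^2}{4(\tau_T-h_0)+2}.
\end{equation}
This formula is valid whenever $h\ge0$ and $h_0>1$.

\subsection{Exact Linear Rates given Strong Convexity}
\begin{theorem}\label{thm:sc}
Let $h$ be dissipative. There are $\mu_0,C>0$, depending only on $h$, such that every $L$-smooth, $\mu$-strongly convex $f$ with $0<\mu/L\le\mu_0$ has, for all $T$,
\[
f(x_T)-f(x_\star)\le C\prod_{k<T}\Big(1-\frac{\mu h_k}{L}\Big)^2\big(f(x_0)-f(x_\star)\big).
\]
The function $\mu x^2/2$ attains this bound with $1$ in place of $C$.
\end{theorem}
\begin{proof}
Let $\theta_k=\prod_{i<k}(1-\mu h_i)$, with $\mu$ small enough that every factor lies in $[1/2,2]$. The function $\tilde f=f-\frac\mu2\|\cdot\|^2$ is convex and $1$-smooth. Put
\begin{align*}
d_k&=\nabla\tilde f(x_k)-\nabla\tilde f(x_{k+1})=(1-\mu h_k)g_k-g_{k+1},\\
P_{ij}&=\tilde f(x_i)-\tilde f(x_j)-\ip{\nabla\tilde f(x_j)}{x_i-x_j}.
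\end{align*}
Define a modified shape $\tilde z$ by $u_k=\ip{d_k}{g_k}$, $q_k=P_{k+1,k}$ and $\Gamma_{kl}=\ip{d_k}{d_l}$. We have $P_{ii}=0$ and
\[
P_{i,k+1}-P_{ik}=\ip{d_k}{x_i-x_{k+1}}-q_k .
\]
Every $g_l$, and hence $x_i-x_{k+1}$, is a combination of $g_k$ and the vectors $d_j$ with coefficients continuous in $\mu$. So the inequalities \eqref{eq:Q} for $\tilde f$ take the form $Q^\mu_{ij}(\tilde z)\ge0$, where the linear forms $Q_{ij}^\mu$ are continuous in $\mu$ and $Q^0_{ij}=Q_{ij}$. For $|i-j|=1$ they do not depend on $\mu$, so \eqref{eq:dom} still holds. Similarly,
\[
\drop_\mu(\tilde z):=\|g_0\|^2-\theta_t^{-2}\|g_t\|^2=\sum_{k<t}\theta_{k+1}^{-2}\big(2(1-\mu h_k)u_k-\Gamma_{kk}\big).
\]
For all small $\mu$, every modified shape on $\{0,\dots,\ell t\}$ satisfies
\[
\drop_\mu(\tilde z)+S(\pi_0\tilde z)-\theta_t^{-2}S(\pi_1\tilde z)\ge\tfrac c2E(\tilde z).
\]
Indeed, violations with $\mu\to0$, scaled to have $E=1$, would have a limit point in $\mathcal K_\ell$ that violates \eqref{eq:cert}.

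Let $\tilde z_s$ be the modified shape starting at step $st$, and set $\tilde V_s=\|g_{st}\|^2+S(\pi_0\tilde z_s)$. Then
\[
\tilde V_{s+1}\le\theta_t^2\big(\tilde V_s-\tfrac c2E(\tilde z_s)\big),\qquad\big|\tilde V_s-\|g_{st}\|^2\big|\le CE(\tilde z_s),\qquad E(\tilde z_s)\le C\|g_{st}\|^2 .
\]
If $\tilde V_s<0$, then $\tilde V_{s+1}\le\theta_t^2(1+\frac{c}{2C})\tilde V_s\le\tilde V_s$ for small $\mu$. But $\tilde V_s\to0$, because $g_k\to0$ by Lemma~\ref{lem:convex}. So $\tilde V_s\ge0$ for all $s$. It follows that $E(\tilde z_s)\le2\tilde V_s/c$, and that $\|g_{st}\|^2\le C\tilde V_s\le C\theta_t^{2s}\|g_0\|^2$.

Apply this bound starting from each $x_{it}$. With $s=\lfloor T/t\rfloor$, Lemma~\ref{lem:convex} gives
\[
\delta_T\le C\sum_{i\ge0}\|g_{(i+s)t}\|^2\le C\theta_t^{2s}\sum_{i\ge0}\|g_{it}\|^2\le C\theta_t^{2s}\Phi_0\le C\theta_T^2\,\delta_0.\qedhere
\]
\end{proof}

\section{Certificates of Convergence}\label{sec:cert}
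We now show that dissipativity is no restriction. Section~\ref{sub:sdp} reduces it to an SDP. Section~\ref{sub:stall} shows that this SDP succeeds, for some window length, on every convergent pattern.

\subsection{An SDP Whose Positivity Implies Dissipativity}\label{sub:sdp}
For $\ell\ge2$, consider the semidefinite program
\begin{equation}\label{eq:sdp}
v_\ell(h)=\min\{\drop(z): z\in\mathcal K_\ell,\ E(z)=1,\ \pi_0z=\pi_1z\},
\end{equation}
with value $+\infty$ if it is infeasible. Its feasible set is compact by \eqref{eq:dom}.

\begin{lemma}\label{lem:sep}
If $v_\ell(h)>0$, then $h$ is dissipative.
\end{lemma}
\begin{proof}
The set $\{(\drop(z),\pi_0z-\pi_1z):z\in\mathcal K_\ell,\ E(z)=1\}$ is compact and convex. It misses the closed ray $(-\infty,0]\times\{0\}$. Strict separation gives $a\ge0$, $c>0$ and a linear $S$ with $a\,\drop(z)+S(\pi_0z-\pi_1z)\ge c$ for all such $z$. Since $\drop$ is bounded there, we may increase $a$ slightly at the cost of halving $c$. Dividing by $a$ and using homogeneity gives \eqref{eq:cert}.
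\end{proof}

\subsection{Every Convergent Pattern Has a Certificate}\label{sub:stall}
\begin{theorem}\label{thm:equiv}
For a pattern $h$ with nonzero entries and $\avg(h)>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $h$ is convergent.
\item[(b)] $f(x_k)\to f(x_\star)$ for every $L$-smooth convex $f$ with a minimizer on a Hilbert space and every $x_0$.
\item[(c)] $v_\ell(h)>0$ for some $\ell\ge2$.
\item[(d)] $h$ is dissipative.
\end{enumerate}
If they fail, then some run on a Hilbert space \emph{stalls}: the objective has a minimizer, yet $f(x_{k+t})=f(x_k)$ and $\|g_{k+t}\|=\|g_k\|>0$ for all $k$. Every finite part of this run also occurs in finite dimension.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sep} shows that (c) implies (d), and Theorem~\ref{thm:rate}(ii) shows that (d) implies (a) and (b). Suppose that (c) fails. We construct a stalling run and show that (a) and (b) fail.

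\smallskip\noindent{\bf Step 1: A periodic shape.} For each $\ell$, take a minimizer of \eqref{eq:sdp} and multiply it by $\ell$. Its entries are unchanged when all indices are shifted by $t$, and $\sum_{k<t}h_ku_k=1$. By \eqref{eq:dom}, the entries are bounded independently of $\ell$. Shift the indices down by $\lfloor\ell/2\rfloor t$ and pass to an entrywise convergent subsequence. The limit is a shape on $\mathbb Z$ with $\Gamma\succeq0$, all $Q_{ij}\ge0$, and
\[
u_{k+t}=u_k,\quad q_{k+t}=q_k,\quad\Gamma_{k+t,l+t}=\Gamma_{kl},\qquad\sum_{k=0}^{t-1}h_ku_k=1,\qquad\omega:=\sum_{k=0}^{t-1}(2u_k-\Gamma_{kk})\le0 .
\]
Choose $(F,G)$ with this shape. At this stage $G$ need not be a Gram matrix.

Since $\Gamma\succeq0$, there are vectors $d_k$ with dense span in a Hilbert space such that $\Gamma_{kl}=\ip{d_k}{d_l}$. By periodicity, $Ud_k=d_{k+t}$ defines a unitary map $U$. Put $\gamma_k=-\sum_{l=0}^{k-1}d_l$. Then
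\begin{equation}\label{eq:gamma}
\|\gamma_j-\gamma_k\|^2=G_{jj}-2G_{jk}+G_{kk},
\end{equation}
and the affine isometry $J\gamma=U\gamma+\gamma_t$ sends $\gamma_k$ to $\gamma_{k+t}$. The cycle averages $\bar\gamma_s=\frac1H\sum_{k=st}^{(s+1)t-1}h_k\gamma_k$ satisfy $J\bar\gamma_s=\bar\gamma_{s+1}$.

\smallskip\noindent{\bf Step 2: The cycle averages are bounded in mean square.} By \eqref{eq:QG}, the definition of $q_k$ and \eqref{eq:gamma},
\[
0\le Q_{nt,0}\le\sum_{k=0}^{nt-1}\big(q_k+h_k(G_{0k}-G_{kk})\big)=\sum_{k=0}^{nt-1}\Big(q_k+\frac{h_k}2\big(G_{00}-G_{kk}-\|\gamma_k\|^2\big)\Big).
\]
In cycle $s$ we have $G_{00}-G_{kk}=s\omega+O(1)$. Summing over that cycle,
\[
\sum_kh_k\|\gamma_k\|^2=H\|\bar\gamma_s\|^2+\sum_kh_k\|\gamma_k-\bar\gamma_s\|^2,
\]
and the last sum is independent of $s$. Therefore $\sum_{s=0}^{n-1}(\|\bar\gamma_s\|^2-s\omega)=O(n)$. Because $\omega\le0$, this forces
\begin{equation}\label{eq:bdd}
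\omega=0\qquad\text{and}\qquad\sum_{s=0}^{n-1}\|\bar\gamma_s\|^2=O(n).
\end{equation}

\noindent{\bf Step 3: Choosing the origin for the gradients.} By \eqref{eq:bdd}, the means $a_n=\frac1n\sum_{s=0}^{n-1}\bar\gamma_s$ are bounded, and $Ja_n-a_n=(\bar\gamma_n-\bar\gamma_0)/n\to0$. Let $a$ be a weak limit point of $(a_n)$. Then $Ja=a$, so the vectors $g_k:=\gamma_k-a$ satisfy $g_{k+t}=Ug_k$.

Put $\bar g=\bar\gamma_0-a$. By von Neumann's mean ergodic theorem, as $n\to\pm\infty$ the means $\frac1n\sum_{s=0}^{n-1}U^s\bar g$ converge in norm to the projection of $\bar g$ onto the fixed space of $U$. For $n>0$ these means equal $a_n-a$, so that projection is zero. Define $x_k=-\sum_{l=0}^{k-1}h_lg_l$ for $k\in\mathbb Z$. Since $x_{nt}=-H\sum_{s=0}^{n-1}U^s\bar g$ and the $g_k$ are bounded, we obtain $\|x_k\|=o(|k|)$.

\smallskip\noindent{\bf Step 4: Recovering a true run.} Since $\omega=0$, the diagonal $G_{kk}$ is periodic. Hence $e_k=G_{kk}-\|g_k\|^2$ is periodic, and $\sigma=F_{k+t}-F_k$ is independent of $k$. By \eqref{eq:gamma}, $G_{jk}=\ip{g_j}{g_k}+(e_j+e_k)/2$. Substituting into \eqref{eq:QG} with $i=j+nt$ gives
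\[
0\le Q_{ij}=n\Big(\sigma+\frac H2e_j+\frac12\sum_{k=0}^{t-1}h_ke_k\Big)-\ip{g_j}{x_i-x_j}-\frac12\|g_i-g_j\|^2 .
\]
The last two terms are $o(|n|)$. Letting $n\to\infty$ and $n\to-\infty$ shows that the bracket vanishes for every $j$. Thus $e_j$ equals a constant $e$, and $\sigma=-He$.

Apply \eqref{eq:gauge} to subtract $e$ from every entry of $G$. Now $G$ is the Gram matrix of the $g_k$, the sequence $F$ is periodic, and the triples $(x_k,g_k,F_k)$ satisfy \eqref{eq:Q}. No $g_k$ vanishes. Indeed, $g_k=0$ would give $u_k=0$, and then $g_{k+1}=0$ by \eqref{eq:dom}. All later gradients would vanish, contradicting $\sum_{k=0}^{t-1}h_ku_k=1$ and periodicity.

The sequence $\phi_k$ is periodic, so it is smallest at some $k_*\in\{0,\dots,t-1\}$. Lemma~\ref{lem:interp} gives a function on which gradient descent stalls, so (b) fails. For any $T$, apply that lemma to the indices $0,\dots,\max\{T,t\}$, within the span of their gradients. This gives a finite-dimensional instance with $\delta_T\ge\frac12\min_k\|g_k\|^2>0$. Its initial distance $\|x_0-y_{k_*}\|$ does not depend on $T$, so (a) fails.
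\end{proof}

\subsection{Convergent Patterns Proving the Guarantees in Table~\ref{tab}}
By Theorem~\ref{thm:equiv}, a pattern attains the sharp rate as soon as stalling is ruled out.

\begin{corollary}\label{cor}
Every pattern that is $\epsilon$-straightforward in the sense of~\cite{G}, with $0\le\epsilon<\avg(h)$, is convergent.
\end{corollary}
\begin{proof}
By definition, there is $\Delta>0$ such that $\delta_t\le\delta_0-(H-t\epsilon)\delta_0^2/R^2$ whenever $r_0\le R$ and $\delta_0\le R^2\Delta$. Taking $R$ large shows that $\delta_t<\delta_0$ whenever $\delta_0>0$. So no run stalls.
\end{proof}

Together with the certificates published in~\cite{G}, this proves the third column of Table~\ref{tab}. The last column uses the recursive blocks of~\cite{GSW2,ZJ}, which extend the silver schedule~\cite{AP}. The next lemma is due to those works, and we include a short proof for completeness.

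For any point $x$, write $g=\nabla f(x)$, $y=x-g$ and $\phi=f(x)-\frac12\|g\|^2$. A \emph{block of weight} $W$ is a finite list of stepsizes with sum $W-1$ that has the following property. For every $f$, starting point $x_0$ and reference point $x'$, its final iterate $x$ satisfies
\begin{equation}\label{eq:block}
2W(\phi-\phi')+W^2\|g\|^2+\|y-y'\|^2\le\|x_0-y'\|^2 .
\end{equation}

\begin{lemma}\label{lem:block}
For every $t\ge1$, there is a block of $t-1$ positive stepsizes with weight $W_t$.
\end{lemma}
\begin{proof}
The empty list is a block of weight one, by \eqref{eq:Q}. Join blocks of weights $a$ and $b$ by one step of length $1+m$, where $m>0$ solves $m(m+a+b)=ab$. Then $m<b$, and $W=a+b+m$ is the value in \eqref{eq:W}. By induction it suffices to show that the result is a block.

Mark the final iterates of the two blocks by subscripts $1$ and $2$, and translate so that $y'=0$ and $\phi'=0$. The second block starts at $y_1-mg_1$. Adding \eqref{eq:block} for the two blocks and using $\ip{g_1}{y_1}\ge\phi_1$ gives
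\[
\|x_0\|^2-2W\phi_2-W^2\|g_2\|^2-\|y_2\|^2\ge(a+m)\big[2(\phi_1-\phi_2)+(a-m)\|g_1\|^2-(W+b)\|g_2\|^2\big].
\]
Now apply \eqref{eq:block} to the second block twice more, with points $1$ and $2$ as references. Adding these and using $\ip{g_1}{y_1-y_2}\ge\phi_1-\phi_2$ gives
\[
2(b-m)(\phi_1-\phi_2)+2m^2\|g_1\|^2-2b^2\|g_2\|^2\ge0 .
\]
The left side is $b-m$ times the bracket above, because $(a-m)(b-m)=2m^2$ and $(W+b)(b-m)=2b^2$.
\end{proof}

\begin{theorem}\label{thm:longest}
For $0\le m<W_t$, the block of Lemma~\ref{lem:block} followed by one step of length $1+m$ is a convergent pattern with average $(W_t+m)/t$. Moreover, for an absolute constant $K$,
\[
\frac{2t^{p-1}}{1+\sqrt2}\le\frac{2W_t}{t}\le\mathcal A_t\le Kt^{p-1},
\]
and $\mathcal A_t=2W_t/t$ for $t\le3$.
\end{theorem}
\begin{proof}
\emph{Convergence.} By \eqref{eq:Q}, $\ip{g_{t-1}}{y_{t-1}-x_\star}\ge\phi_{t-1}-f(x_\star)\ge0$. Since $x_t=y_{t-1}-mg_{t-1}$, \eqref{eq:block} with $x'=x_\star$ gives
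\[
r_t^2\le r_0^2-(W_t^2-m^2)\|g_{t-1}\|^2 .
\]
Hence $\sum_{s\ge1}\|g_{st-1}\|^2<\infty$, and no run stalls. Induction on \eqref{eq:W} gives $W_t\ge(1+\sqrt2)^k$ for $t\ge2^k$. This proves the lower bounds.

\smallskip\noindent\emph{The upper bound.} We use the following theorem of Jeong and Hong~\cite[Section 1.2]{JH}. Let $\kappa>1$, and suppose that $n$ real stepsizes give $\sup r_n/r_0<1$ over all $1$-smooth, $1/\kappa$-strongly convex instances. Then for $0<A\le\kappa$, at most $K_0nA^{-1/p}$ of the stepsizes are at least $A$, where $K_0$ is absolute.

Given a convergent $h$, take $\kappa>\max\{1,\max_ih_i\}$. Strong convexity gives $r_n^2\le2\kappa\delta_n$. So by Theorem~\ref{thm:rate}(ii), the hypothesis holds when $n$ is a large multiple of $t$. The $j$th largest entry of $h$ is therefore at most $(K_0t/j)^p$. Summing over $j$ gives $\avg(h)\le Kt^{p-1}$, as $p>1$.

\smallskip\noindent\emph{Exact values.} Let $h\ge0$ be convergent. The function $x^2/2$ shows that $\prod_i(h_i-1)<1$. Next, suppose that a cyclic shift of $h$, possibly repeated, has the form $(\sigma,1+m,\sigma',1+m')$ with $m,m'>0$. Let the lists $\sigma$ and $\sigma'$ have sums $a-1$ and $b-1$. We claim that
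\begin{equation}\label{eq:two}
mm'<ab .
\end{equation}
If $mm'=ab$, then gradient descent on $\psi_{m/b,1}$ cycles through $a\to1\to-m\to-m/b\to a$. If $mm'>ab$, then by continuity equality holds, with $m,m'>0$, for some pattern $\theta h$ with $0<\theta<1$. Running $\theta h$ on $f$ is the same as running $h$ on $\theta f$, so $h$ again cycles. This proves \eqref{eq:two}.

For $t=1$ we get $h_0<2$. For $t=2,3$, let $M$ be the largest of the numbers $h_i-1$. We may assume $M>0$.

For $t=2$, let $m_0$ be the other number. Applied to two cycles, \eqref{eq:two} gives $M-m_0<2$. Since $Mm_0<1$, we get $(M+m_0)^2<8$, and so $H<2+2\sqrt2=2W_2$.

For $t=3$, let $m_0\le m_1$ be the other two numbers. Then $0\le M-m_1<3+m_0$, $Mm_1<2+m_0$ and $Mm_1m_0<1$. The first of these gives
\[
H\le3+m_0+\sqrt{(3+m_0)^2+4Mm_1}.
\]
If $m_0\le\sqrt2-1$, then $Mm_1\le1+\sqrt2$, and the right side is at most $2W_3\approx8.03$. If $\sqrt2-1\le m_0\le1/2$, replace $Mm_1$ by $1/m_0$. The resulting function of $m_0$ is convex, with endpoint values $2W_3$ and $8$. Finally, if $m_0\ge1/2$, then $m_0<1$, and $(M-m_0)(m_1-m_0)\ge0$ gives $H\le3+2m_0+m_0^{-2}\le8$.
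\end{proof}

Dropping straightforwardness gives a strict gain already at $t=2$. With the notation above, suppose a nonnegative pattern strictly descends over each cycle. Then $M^2<3+2m_0$. This follows from \eqref{eq:over} if the longer step comes first, and from $\psi_{M,1}$ with $x_0=1+h_0$ otherwise. Together with $Mm_0<1$, it gives $M+m_0<5/2$. So nonnegative straightforward patterns of length two have $\avg(h)<2.25$, as conjectured in~\cite{G}, whereas $\mathcal A_2=1+\sqrt2$.

\section{Future Directions}\label{sec:future}
For periodic stepsizes, convergence alone forces the best rate that the average stepsize allows. We close with the questions this leaves open.

\medskip\noindent{\bf The Longest Convergent Patterns.} Conjecture~\ref{conj} remains open for $t\ge4$. By Theorem~\ref{thm:equiv}, it asks for a stalling run whenever $h\ge0$ and $\sum_ih_i>2W_t$. For $t\le3$, one-dimensional runs suffice. The bounds of~\cite{YL,JH} handle all lengths, but lose at least a constant factor.

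\medskip\noindent{\bf Effective Constants.} The constant in Theorem~\ref{thm:rate} can be computed from a certificate \eqref{eq:cert}. However, the window length $\ell$ comes from compactness, and we have no bound on it. We also do not know whether an infinite stalling run can always be taken bounded or finite-dimensional, or whether the remainder $O(1/T^2)$ survives negative stepsizes.

\medskip\noindent{\bf Projected and Proximal Methods.} The numerics in~\cite{G} indicate that fewer patterns are straightforward for composite problems. It would be useful to know whether the set of convergent patterns also shrinks there, and whether Theorem~\ref{thm:equiv} has a composite analogue.

\end{document}
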